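\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Wd}{W_{\rm diag}}

\begin{document}

\title{Single-shot distributed multiphase estimation at the Heisenberg limit\\ with local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sensitivity of an array of $d$ Mach-Zehnder interferometers (MZIs) at a fixed average total number of photons $N$, for phases that are unknown in a fixed range and for an arbitrary weight matrix $W$ of the errors.
When one port of each MZI receives coherent light, the smallest worst-case mean squared error is asymptotically $\C(W)/N^2$, with an explicit function $\C$.
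Squeezed light and local homodyne detection reach it in a single shot, without feedback.
For the average phase the error is $1/N^2$, whereas the Cram\'er-Rao analysis of the array gives $m/N^2$ with $m\gg1$ repetitions.
The optimum over all probes, adaptive controls and global measurements lies between $0.626\,\C/N^2$ and $0.637\,\C/N^2$, and is also reached by local measurements.
Nonadaptive photon counting cannot go below $\pi^2\C/N^2$.
It follows that the gain factor $d$ of entangled over separable probes, previously observed numerically at fixed total resources, is exact, and we obtain the gain for every $W$.
Finally, we show that the Cram\'er-Rao-optimal probe with one squeezed vacuum has a single-shot gain below $3.3$ for all $d$.
Weakly squeezing its empty ports restores the gain $d$.
\end{abstract}

\maketitle

{\it Introduction.---}Entanglement among distant sensors can reduce the error on global properties of a field~\cite{Proctor,Ge2018,Guo,Gessner}.
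Pezz\`e and Smerzi~\cite{PS}, building on Ref.~\cite{Malitesta}, optimized an array of $d$ Mach-Zehnder interferometers (MZIs) for the estimation of one combination $\bm v\cdot\bm\theta$ of the phases, with $\lVert\bm v\rVert_1=1$.
Each MZI receives a coherent state and one output of a linear quantum circuit (QC) that splits a nonclassical state.
With $\bar n_T$ photons per shot, they obtained the quantum Cram\'er-Rao bound (QCRB) $1/(m\bar n_T^2)$, which local photon counting saturates after $m\gg1$ shots.
This mode-entangled (ME) scheme beats mode-separable (MS) ones by a factor of up to $d$.
In terms of the total photon number $N=m\bar n_T$, however, the bound is $m/N^2$, and it does not say how small $m$ can be.
Their simulations with Fock states, for $d=2,3$, were fitted by about $85/N^2$ and suggested that the gain $d$ survives at fixed $N$.

Later work has covered mixed inputs~\cite{GeJacobs}, realized an MZI network~\cite{Yan}, and optimized probes for several functions at once~\cite{Chen,Conlon}.
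These optima also refer to many repetitions; Ref.~\cite{Conlon} obtains Heisenberg scaling in the total resources for an example, up to a constant.
At fixed total resources, sharp results are known for one phase~\cite{Berry,Gorecki2020} and for the sum of the variances in several multiparameter models~\cite{GoreckiPRL,GoreckiPRA}.
For optical phases, the gain on that sum does not grow with $d$~\cite{GoreckiPRL}.
The optimal states and measurements in these works are non-Gaussian.
A recent Gaussian scheme covers the full range of a single phase, using two stages and adaptive detection~\cite{Rodriguez}.

Here we solve the problem at fixed total resources, for any number of linear combinations.
The array applies $e^{-i\bm\theta\cdot\hat{\bm H}}$, with $\hat H_j=(\hat a_j^\dag\hat b_j-\hat a_j\hat b_j^\dag)/(2i)$.
The phases lie in $\Omega=[-\delta/2,\delta/2]^d$, where $0<\delta<2\pi$ does not depend on $N$, and we set $w=2\pi/\delta$.
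The center of the cube is immaterial, since a known offset can be undone at the output.
For an estimator $\bm\Theta$, not assumed unbiased, and a real weight matrix $W\ge0$, the figure of merit is
\be\label{cost}
\Delta_W^2=\sup_{\bm\theta\in\Omega}\Tr[W\Sigma(\bm\theta)],
\ee
where $\Sigma(\bm\theta)=\mathbb E[(\bm\Theta-\bm\theta)(\bm\Theta-\bm\theta)^T]$.
The task of Ref.~\cite{PS} is $W=\bm v\bm v^T$.
The mean number of photons entering the MZIs, summed over all shots, is at most $N$ for every $\bm\theta$.
Ancillas and local oscillators do not cross the MZIs and are not counted.

We compare three classes of protocols, each with any finite number of shots.
In the class ``coh'', the ports $a_j$ receive coherent states of preset amplitudes.
The ports $b_j$ of all shots and the ancillas are in an arbitrary joint state, and the final measurement is arbitrary.
In the class ``num'', the probe is any preset state and the measurement commutes with the total photon number $\hat N_j$ of each MZI.
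The photon-counting schemes of Refs.~\cite{PS,Malitesta} belong to both classes.
The class ``all'' has no restriction, and allows arbitrary quantum operations between shots.

All three are governed by the function
\be\label{Cdef}
\C(W)=\inf_{F>0}\ \Tr(WF^{-1})\Big(\sum_{j=1}^d\sqrt{F_{jj}}\Big)^2,
\ee
where $F$ runs over real positive definite matrices.
In particular, $\C(\bm v\bm v^T)=\lVert\bm v\rVert_1^2$.
Our main result is
\be\label{main}
\frac{\C(W)}{(N+wd)^2}\le\inf_{\rm coh}\Delta_W^2\le\frac{\C(W)}{N^2}\Big(\frac{1+\eta}{1-\eta}\Big)^2,
\ee
with $\eta=5d/\sqrt{8N}$.
The lower bound holds for every $N$.
The upper bound holds for $N\ge1800$ and $\eta<1$, and uses one shot, a Gaussian probe and fixed local homodyne detectors.
For a normalized linear combination the error is thus asymptotically $1/N^2$, with no factor $m$.

For unrestricted protocols, the limit $\A(W)=\lim_{N\to\infty}N^2\inf_{\rm all}\Delta_W^2$ exists, is reached in one shot with local measurements, and obeys
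\be\label{all}
\kappa\,\C(W)\le\A(W)\le\frac2\pi\,\C(W).
\ee
Here $\kappa=16\zeta^3/27\approx0.6266$, where $-\zeta\approx-1.0188$ is the first zero of the derivative of the Airy function.
Since $2/\pi\approx0.6366$, Eq.~(\ref{all}) fixes the ultimate sensitivity within $1.6\%$ for every $d$ and $W$.
For number-conserving measurements,
\be\label{num}
\liminf_{N\to\infty}N^2\inf_{\rm num}\Delta_W^2\ge\pi^2\,\C(W).
\ee
The lower bounds in Eqs.~(\ref{all}) and (\ref{num}) are exact when $W$ is diagonal or has rank one.

For $d=1$, the constants $\kappa$ and $\pi^2$ are those of Refs.~\cite{Berry} and \cite{Gorecki2020}.
Equation~(\ref{num}) shows that photon counting, although optimal for the QCRB, loses at least a factor $\pi^2$ at fixed $N$.
Homodyne detection avoids this factor because its local oscillator provides a phase reference~\cite{Jarzyna}.
We now describe the arguments and the protocols.
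Complete derivations are in the Appendix.

{\it Sensitivity bounds and local readout.---}We regard $\bm\theta$ as the position of a fictitious particle whose wave function is the square root of a prior~\cite{Tsang,vanDam}.
Each photon crossing the $j$th MZI changes the momentum $k_j$ of this particle by $\pm1/2$.
The prior average $\bar\Sigma$ of $\Sigma(\bm\theta)$ is then bounded by a kinetic energy, as in the fixed-photon-number analysis of Ref.~\cite{GoreckiPRL}.
That work bounds each variance using one marginal of the photon distribution, which cannot capture correlated errors.
We use the marginal of $k_j$ to bound $[\bar\Sigma^{-1}]_{jj}$ instead.
In the class coh this gives
\be\label{region}
\sum_{j=1}^d\sqrt{[\bar\Sigma^{-1}]_{jj}}\le N+wd,
\ee
and the choice $F=\bar\Sigma^{-1}$ in Eq.~(\ref{Cdef}) yields the lower bound in Eq.~(\ref{main}).
The other two classes differ in the one-dimensional uncertainty relation that applies.

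To reach the bound, we measure $\hat a_j+\hat a_j^\dag$ and $\hat b_j+\hat b_j^\dag$ at the outputs of each MZI, with results $x_j$ and $y_j$.
Two-port homodyne detection of a single MZI has been studied through its Fisher information~\cite{Hou,Rai}.
What we need is that the MZI rigidly rotates the distribution of $(x_j,y_j)$ by $\theta_j/2$.
The estimator
\be\label{est}
\Theta_j=2\arg(x_j+iy_j),\qquad\arg\in(-\pi,\pi],
\ee
therefore works equally well on the whole of $\Omega$, and no working point has to be found.

{\it Optimal MS schemes.---}We call a protocol MS if the state before the final measurement is a product $\bigotimes_j\hat\rho_j(\theta_j)$, each MZI having its own ancillas.
The measurement may be global.
We show that local measurements with a diagonal $\bar\Sigma$ are nevertheless optimal.
As a result, the MS optimum is given by Eqs.~(\ref{main})--(\ref{num}) with $W$ replaced by its diagonal part $\Wd$, for which
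\be\label{Cdiag}
\C(\Wd)=\Big(\sum_{j=1}^dW_{jj}^{1/3}\Big)^3 .
\ee

{\it Optimal ME schemes.---}Let $F\ge0$ be normalized so that the numbers $q_j=\sqrt{F_{jj}}$ sum to one.
Set $K=\sqrt{2N}$ and $M=(1-\eta)N$.
The ports $a_j$ receive coherent states with amplitudes $\alpha_j>0$.
The ports $b_j$ receive squeezed vacua mixed by a real orthogonal QC, so that the quadratures $\hat b_j+\hat b_j^\dag$ have covariance matrix $V$.
With $D={\rm diag}(\alpha_j)$, we choose
\be\label{probe}
\alpha_j^2=\frac{Mq_j}2+K,\qquad V^{-1}=M^2D^{-1}FD^{-1}+KI .
\ee
This probe has at most $N$ photons on average.
For invertible $F$, the estimator (\ref{est}) satisfies the matrix inequality
\be\label{matrix}
\Sigma(\bm\theta)\le\Big(\frac{1+\eta}{1-\eta}\Big)^2\frac{F^{-1}}{N^2}
\ee
for all $\bm\theta\in[-\pi,\pi]^d$.
This proves the upper bound in Eq.~(\ref{main}).
It also shows that every error matrix on the boundary of the region (\ref{region}) is asymptotically attainable.

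For one combination we take $F=\bm v\bm v^T$.
Equation~(\ref{probe}) then describes, to leading order, the optimal probe of Ref.~\cite{PS}, with one change.
Each of the $d-1$ empty ports of the QC now carries a weakly squeezed vacuum with at most $\sqrt{N/8}$ photons.

These photons are a vanishing fraction of $N$, but they cannot simply be removed.
Take $v_j=1/d$ and the probe of Ref.~\cite{PS}, with $N/2$ photons in one squeezed vacuum and the other ports empty.
Its QCRB at $m=1$ is $1/N^2$.
Yet in a single shot every measurement, local or global, has
\be\label{nogo}
\liminf_{N\to\infty}N^2\Delta^2_{\bm v\bm v^T}\ge1+0.31\,(d-1).
\ee
Its gain over the MS value $d/N^2$ is below $3.3$ for all $d$.
Any other fixed fraction of photons in the squeezed vacuum leaves an error of at least $0.27\sqrt{d-1}/N^2$.

The origin of this penalty is visible in the homodyne readout.
Let $2\alpha_j+\xi_j$ and $Y_j$ be the input quadratures.
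The error of Eq.~(\ref{est}) is
\be\label{expand}
\Theta_j-\theta_j=\frac{Y_j}{\alpha_j}-\frac{Y_j\xi_j}{2\alpha_j^2}+R_j,
\ee
with a small remainder $R_j$.
Entanglement makes the first term nearly cancel in $\bm v\cdot\bm\Theta$.
The second term is uncorrelated between MZIs and does not cancel.
With empty ports it adds $(d-1)/N^2$, and the weak squeezing suppresses it by a factor of order $K$.

If only one squeezer is available, $d$ additional weak shots can replace the weak squeezers.
For fixed $\bm v$, this nonadaptive protocol with $d+1$ shots also reaches $[1+o(1)]/N^2$.

{\it Gain of entangled over separable strategies.---}In the class coh, the ratio of the optimal MS and ME errors at the same $N$ tends to $\G=\C(\Wd)/\C(W)$, and $1\le\G\le d$ for every $W\ne0$.
In the class all, the limiting ratio lies between $0.984\,\G$ and $\G$.
For a single combination it equals
\be\label{gain1}
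\G=\frac{\lVert\bm v\rVert_{2/3}^2}{\lVert\bm v\rVert_1^2}
\ee
in all three classes, where $\lVert\bm v\rVert_{2/3}^2=(\sum_j|v_j|^{2/3})^3$.
This is $d$ for $|v_j|=1/d$.
The gain suggested by the simulations of Ref.~\cite{PS} therefore holds for every $d$ when both strategies are optimized at fixed $N$.

If $W$ and $\sqrt W$ have constant diagonals, as for a translation-invariant cost on a ring, we find $\C(W)=d(\Tr\sqrt W)^2$ and
\be\label{gain2}
\G=\frac{d\,\Tr W}{(\Tr\sqrt W)^2}.
\ee
For $d'$ equally weighted orthogonal combinations with coefficients of equal modulus, the gain is $d/d'$.
This joins the gain $d$ at $d'=1$ to the absence of a growing gain at $d'=d$, found in a related model in Ref.~\cite{GoreckiPRL}.
Dividing the photons among $d'$ optimal single-combination protocols gives an error $d'$ times larger than Eq.~(\ref{main}).

{\it Conclusions.---}We have found the Heisenberg limit of a coherently driven MZI array at fixed total resources, for every weight matrix, and a single-shot Gaussian protocol with local readout that reaches it.
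Asymptotically, no other protocol lowers the mean squared error by more than a factor $1/\kappa<1.6$.
As in Ref.~\cite{PS}, the array is lossless and the squeezing grows with $N$.
The homodyne scheme also needs ideal local oscillators, and the two sides of Eq.~(\ref{main}) are close only for $N\gg d^2$.
Whether this condition can be relaxed, and the exact constant of the class num for general $W$, remain open.

\begin{widetext}

\begin{center}
{\bf APPENDIX}
\end{center}

We first prove the lower bounds, then analyze the protocols that saturate them, and finally derive Eq.~(\ref{nogo}) and the values of $\C$.
For a real normalized function $\psi$ on $\mathbb R^d$ with square-integrable gradient, we write
\be
T[\psi]=\int\nabla\psi\,\nabla\psi^T\,d\bm k,\qquad\langle f\rangle=\int f\,\psi^2\,d\bm k .
\ee

\subsection{Lower bounds at fixed total resources}

We may assume that the estimator is bounded.
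Indeed, projecting $\sqrt W\bm\Theta$ onto the convex set $\sqrt W\Omega$ does not increase the error, and the projection is the image of a point of $\Omega$.
Let $g(\bm\theta)=\prod_j\sqrt{2/\delta}\cos(\pi\theta_j/\delta)$ on $\Omega$, and $g=0$ outside.
We define $\bar\Sigma=\int g^2\,\Sigma(\bm\theta)\,d\bm\theta$, so that $\Delta_W^2\ge\Tr(W\bar\Sigma)$.
All bounds below are bounds on $\Tr(W\bar\Sigma)$.
We denote by $N_j$ the mean total number of photons entering the $j$th MZI, averaged over $g^2$, so that $\sum_jN_j\le N$.

\subsubsection{Kinetic-energy inequality}

After purifying states and operations, the output is a unit vector $\ket{\Psi_{\bm\theta}}\in\mathcal H$, obtained by alternating $e^{-i\bm\theta\cdot\hat{\bm H}}$ with fixed unitaries.
By Naimark's theorem, the estimates are the outcomes of commuting bounded observables $\hat\Theta_j$.
Consider the unit vector $\Phi(\bm\theta)=g(\bm\theta)\ket{\Psi_{\bm\theta}}$ of $L^2(\mathbb R^d)\otimes\mathcal H$ and the momenta $\hat k_j=i\partial/\partial\theta_j$.
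Let $\tilde\Phi(\bm k)$ be its momentum representation, where $\bm\theta$ acts as $-i\nabla$, and let $\psi(\bm k)=\lVert\tilde\Phi(\bm k)\rVert$.
For every real vector $\bm u$,
\be\label{kinetic}
\bm u^T\bar\Sigma\bm u=\int\big\lVert\bm u\cdot(-i\nabla-\hat{\bm\Theta})\tilde\Phi\big\rVert^2d\bm k
=\int\big\lVert\bm u\cdot\nabla\big(e^{-i\bm k\cdot\hat{\bm\Theta}}\tilde\Phi\big)\big\rVert^2d\bm k\ge\bm u^TT[\psi]\bm u .
\ee
The last step holds because $\psi$ is also the norm of $e^{-i\bm k\cdot\hat{\bm\Theta}}\tilde\Phi$, and the derivative of a norm is bounded by the norm of the derivative.

The function $\psi^2$ is the final distribution of $\bm k$.
The initial momentum $\bm k^0$, determined by $g$, has zero mean and $\mathbb E[(k_j^0)^2]=w^2/4$.
A shot maps $\hat k_j$ to $\hat k_j+\hat H_j$, and the other unitaries leave $\hat k_j$ unchanged.
For a preset probe, therefore, $\bm k=\bm k^0+\bm h$.
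Here $\bm h$ is independent of $\bm k^0$ and is distributed as the joint eigenvalue of the $\hat H_j$, summed over shots.

Let $\chi_j^2$ be the marginal of $\psi^2$ on $k_j$, with $\chi_j\ge0$.
Integrating $\bm u\cdot\nabla\psi^2$ over the other variables gives $u_j\chi_j\chi_j'=\int\psi\,\bm u\cdot\nabla\psi\prod_{l\ne j}dk_l$.
The Cauchy-Schwarz inequality then yields
\be\label{marginal}
\bm u^TT[\psi]\bm u\ge u_j^2\int\chi_j'^2\,dk_j .
\ee
We combine such inequalities through the following rule, valid for a real symmetric matrix $S$ and numbers $\ell_j>0$:
\be\label{rule}
\bm u^TS\bm u\ge\frac{u_j^2}{\ell_j^2}\ \ \text{for all }\bm u,j
\quad\Longrightarrow\quad
\sqrt{[S^{-1}]_{jj}}\le\ell_j\quad\text{and}\quad\Tr(WS)\ge\frac{\C(W)}{(\sum_j\ell_j)^2}.
\ee
The hypothesis implies $S>0$.
The first conclusion follows by taking for $\bm u$ the $j$th column of $S^{-1}$, and the second by taking $F=S^{-1}$ in Eq.~(\ref{Cdef}).

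\subsubsection{Coherent inputs}

Fix $j$ and label the shots by $s$.
Let $\alpha^2=\sum_s|\alpha_s|^2$ and $\bar n$ be the mean photon numbers in the ports $a_j$ and $b_j$, so that $N_j=\alpha^2+\bar n$.
Write $\hat a_s=\alpha_s+\hat a_s'$, where $\hat a_s'$ annihilates the probe $\ket\Psi$, and define a normalized mode $\hat B$ by $\alpha\hat B=\sum_s\alpha_s^*\hat b_s$.
Then
\be
2i\sum_s\hat H_{j,s}\ket\Psi=\alpha(\hat B-\hat B^\dag)\ket\Psi+\sum_s\hat a_s'^\dag\hat b_s\ket\Psi .
\ee
The two vectors on the right are orthogonal.
The first has squared norm at most $\alpha^2(4\bar n+2)$, and the second has squared norm $\bar n$.
Hence $4\mathbb E[h_j^2]\le N_j^2+2N_j$, as for a single shot~\cite{Lang}.
Since $w>1$,
\be
4\langle k_j^2\rangle\le N_j^2+2N_j+w^2\le(N_j+w)^2 .
\ee
Heisenberg's inequality $\int\chi_j'^2\ge1/(4\langle k_j^2\rangle)$ and Eqs.~(\ref{kinetic})--(\ref{rule}), with $S=\bar\Sigma$ and $\ell_j=N_j+w$, give Eq.~(\ref{region}) and the lower bound in Eq.~(\ref{main}).

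\subsubsection{Unrestricted protocols}

The operators $\hat k_j$ and $\hat H_j$ commute, so $|\hat k_j+\hat H_j|\le|\hat k_j|+|\hat H_j|$.
Moreover $2|\hat H_j|\le\hat a_j^\dag\hat a_j+\hat b_j^\dag\hat b_j$.
Applying this shot by shot gives $2\langle|k_j|\rangle\le N_j+w$, whatever the operations in between.
By Eq.~(\ref{kinetic}),
\be\label{Adef}
\Delta_W^2\ge\frac{\A_0(W)}{(N+wd)^2},\qquad
\A_0(W)=\inf_\psi\ \Tr(WT[\psi])\,\big(2\langle\lVert\bm k\rVert_1\rangle\big)^2 .
\ee
We show below that this bound is asymptotically attained, so that $\A=\A_0$.

The operator $-\partial_k^2+\lambda|k|$ has lowest eigenvalue $\zeta\lambda^{2/3}$.
Thus $\int\chi_j'^2\ge\zeta\lambda^{2/3}-\lambda\langle|k_j|\rangle$ for all $\lambda>0$.
Optimizing over $\lambda$ gives
\be\label{airy}
\int\chi_j'^2\,dk_j\ge\frac{\kappa}{(2\langle|k_j|\rangle)^2},
\ee
with equality for $\chi_j\propto{\rm Ai}(|k_j|-\zeta)$ and its dilations.
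Equations~(\ref{marginal}) and (\ref{rule}), with $S=T[\psi]$ and $\ell_j=2\langle|k_j|\rangle/\sqrt\kappa$, give $\A_0\ge\kappa\,\C$.
Conversely, let $\psi^2$ be the centered Gaussian with covariance $F/4$.
It has $T[\psi]=F^{-1}$ and $2\langle|k_j|\rangle=\sqrt{2F_{jj}/\pi}$, so $\A_0\le(2/\pi)\,\C$.

\subsubsection{Number-conserving measurements}

Both the phase shifts and the measurement commute with all $\hat N_j$.
We may therefore measure the $\hat N_j$ on the input without changing the statistics.
The matrix $\bar\Sigma$ is the average of the error matrices conditioned on the results $n_j$, whose means are $N_j$.

Condition on these results, so that $|h_j|\le n_j/2$.
Fix $t>0$, and set $\ell=n_j+t$ and $\sigma^2=\int\chi_j'^2$.
By Chebyshev's inequality for $k_j^0$, the weight of $\chi_j^2$ outside $[-\ell/2,\ell/2]$ is at most $w^2/t^2$.
Integrating $(\chi_j^2)'$ over a tail and using Cauchy-Schwarz gives $\chi_j\le\tau\equiv\sqrt{2\sigma w/t}$ for $|k_j|\ge\ell/2$.
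The function $\max(\chi_j-\tau,0)$ thus vanishes outside an interval of length $\ell$, and its $L^2$ norm is at least $1-w/t-\tau\sqrt\ell$.
The ground-state energy of a box of length $\ell$ implies
\be
\sigma\ge\frac\pi\ell\Big(1-\frac wt-\tau\sqrt\ell\Big).
\ee
Either $\sigma\ge\pi/\ell$, or $\tau^2\ell\le2\pi w/t$.
In both cases $\sigma\ge\pi\beta/(n_j+t)$, with $\beta=1-w/t-\sqrt{2\pi w/t}$.
Take $t$ large enough that $\beta>0$.
We apply Eqs.~(\ref{kinetic}) and (\ref{marginal}) and average over the results, using the convexity of $(n_j+t)^{-2}$.
This gives $\bm u^T\bar\Sigma\bm u\ge\pi^2\beta^2u_j^2/(N_j+t)^2$, and by Eq.~(\ref{rule})
\be
\Delta_W^2\ge\frac{\pi^2\beta^2\,\C(W)}{(N+td)^2}.
\ee
The choice $t=\sqrt N$ proves Eq.~(\ref{num}).

\subsubsection{MS probes}

We use Personick's optimal Bayesian observable~\cite{Personick}.
Let $\hat\Gamma_j$ and $\hat\Gamma_j'$ be the prior averages of $\hat\rho_j(\theta_j)$ and $\theta_j\hat\rho_j(\theta_j)$.
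The operator $\hat S_j=2\int_0^\infty e^{-t\hat\Gamma_j}\hat\Gamma_j'e^{-t\hat\Gamma_j}dt$ is bounded, because $\pm\hat\Gamma_j'\le\pi\hat\Gamma_j$, and it solves $\hat\Gamma_j\hat S_j+\hat S_j\hat\Gamma_j=2\hat\Gamma_j'$.
Given any measurement, let $\hat O$ be the first-moment operator of $\bm u\cdot\bm\Theta$.
Its second-moment operator is at least $\hat O^2$.
With $\hat S=\sum_ju_j\hat S_j$ and $\hat\rho=\bigotimes_j\hat\rho_j(\theta_j)$,
\be
\bm u^T\bar\Sigma\bm u\ge\int g^2\Tr[\hat\rho(\hat O-\bm u\cdot\bm\theta)^2]\,d\bm\theta
=\int g^2\Tr[\hat\rho(\hat S-\bm u\cdot\bm\theta)^2]\,d\bm\theta+\int g^2\Tr[\hat\rho(\hat O-\hat S)^2]\,d\bm\theta .
\ee
The cross term vanishes by the equations for the $\hat S_j$, since the prior and the state are products.
Hence $\bar\Sigma\ge\bar\Sigma_0$, where $\bar\Sigma_0$ is the error matrix obtained by measuring each $\hat S_j$ locally.
These local errors are independent and have zero mean, so $\bar\Sigma_0$ is diagonal and $\Tr(W\bar\Sigma)\ge\Tr(\Wd\bar\Sigma_0)$.
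In the class num we first dephase $\hat\rho_j$ with respect to $\hat N_j$, which leaves the statistics unchanged and makes $\hat S_j$ commute with $\hat N_j$.
In each class, the lower bound for $\Wd$ therefore applies.

\subsection{Saturation with homodyne detection}

\subsubsection{Single shot}

In the representation of the two measured quadratures, $\hat H_j=-(i/2)(x_j\partial_{y_j}-y_j\partial_{x_j})$.
The outcomes are therefore distributed as
\be\label{rotation}
x_j+iy_j=e^{i\theta_j/2}(X_j+iY_j),\qquad X_j=2\alpha_j+\xi_j .
\ee
The $\xi_j$ are independent standard Gaussians, and $\bm Y$ is an independent centered Gaussian vector with covariance $V$.
For the probe (\ref{probe}) with $N\ge1800$, we have $\alpha_j^2\ge K\ge60$ and $V\le I/K$.
Its mean photon number is
\be
\sum_j\alpha_j^2+\frac{\Tr(V+V^{-1}-2I)}4\le\frac M2+dK+\sum_j\frac{M^2q_j^2}{4\alpha_j^2}+\frac{dK}4\le M+\frac{5dK}4=N .
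\ee

We take Eq.~(\ref{expand}) as the definition of $R_j$, and write $\lVert\cdot\rVert_{\rm rms}$ for the root mean square.
If $|\xi_j|\le\alpha_j$, then $X_j\ge\alpha_j$.
Since $|\theta_j|\le\pi$, the argument in Eq.~(\ref{est}) does not cross its branch cut, and $\Theta_j-\theta_j=2\arctan(Y_j/X_j)$.
We use $|\arctan z-z|\le|z|^3/3$ and the identity
\be
\frac{2Y_j}{X_j}=\frac{Y_j}{\alpha_j}-\frac{Y_j\xi_j}{2\alpha_j^2}+\frac{Y_j\xi_j^2}{2\alpha_j^2X_j}.
\ee
They give $|R_j|\le(|Y_j|\xi_j^2/2+2|Y_j|^3/3)/\alpha_j^3$.
The contribution of this event to $\lVert R_j\rVert_{\rm rms}$ is at most
\be
\frac{\sqrt{V_{jj}}}{\alpha_j^3}\Big(\frac{\sqrt3}2+\frac{2\sqrt{15}}3V_{jj}\Big)\le\frac{0.91}{K\alpha_j^2}.
\ee
The event $|\xi_j|>\alpha_j$ has probability at most $e^{-\alpha_j^2/2}$, and it contributes at most $(\alpha_j^2+2)e^{-\alpha_j^2/2}$ to $\mathbb E[\xi_j^2]$.
Since $|\Theta_j-\theta_j|\le3\pi$, its contribution to $\lVert R_j\rVert_{\rm rms}$ is at most
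\be
e^{-\alpha_j^2/4}\bigg(3\pi+\frac{\sqrt{V_{jj}}}{\alpha_j}+\frac{\sqrt{V_{jj}(\alpha_j^2+2)}}{2\alpha_j^2}\bigg)\le10\,e^{-\alpha_j^2/4}\le\frac{0.02}{K\alpha_j^2},
\ee
where we used $10z^2e^{-z/4}<0.02$ for $z\ge60$.
Altogether, $\lVert R_j\rVert_{\rm rms}\le1/(K\alpha_j^2)$.

Now let $\bm u$ and $c$ satisfy $\bm u\bm u^T\le cF$.
Then $|u_j|\le\sqrt c\,q_j\le2\sqrt c\,\alpha_j^2/M$.
The three terms of Eq.~(\ref{expand}) contribute to $\bm u\cdot(\bm\Theta-\bm\theta)$ as follows:
\begin{subequations}
\begin{align}
\Big\lVert\sum_j\frac{u_jY_j}{\alpha_j}\Big\rVert_{\rm rms}^2&=\bm u^T(M^2F+KD^2)^{-1}\bm u\le\frac c{M^2},\\
\Big\lVert\sum_j\frac{u_jY_j\xi_j}{2\alpha_j^2}\Big\rVert_{\rm rms}^2&=\sum_j\frac{u_j^2V_{jj}}{4\alpha_j^4}\le\frac c{M^2}\,\frac dK,\\
\Big\lVert\sum_ju_jR_j\Big\rVert_{\rm rms}&\le\sum_j\frac{|u_j|}{K\alpha_j^2}\le\frac{\sqrt c}M\,\frac{2d}K .
\end{align}
\end{subequations}
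The first two sums are uncorrelated.
Using $5d/(2K)=\eta$, we obtain
\be\label{final}
\lVert\bm u\cdot(\bm\Theta-\bm\theta)\rVert_{\rm rms}\le\frac{\sqrt c}M\Big(\sqrt{1+d/K}+\frac{2d}K\Big)\le\frac{\sqrt c}N\,\frac{1+\eta}{1-\eta}.
\ee
For invertible $F$ we can take $c=\bm u^TF^{-1}\bm u$, which proves Eq.~(\ref{matrix}).
For $F=\bm v\bm v^T$ we take $\bm u=\bm v$ and $c=1$.
For diagonal $F$ the probe is MS and $\Tr(WF^{-1})=\Tr(\Wd F^{-1})$.
Diagonal $F$ are optimal for $\Wd$, as shown in the last subsection, so the MS bound is saturated as well.

\subsubsection{One squeezer}

Fix $\bm v$ with $\lVert\bm v\rVert_1=1$, and ignore the MZIs with $v_j=0$.
In the $j$th weak shot only the $j$th MZI is lit, with coherent intensity $N^{2/3}$ and squeezed variance $N^{-2/3}$.
Equation~(\ref{est}) gives an estimate $\Theta_j'=\theta_j+\epsilon_j$.
As above, $|\epsilon_j|\le2|Y_j|/\alpha_j$ except on an exponentially rare event, where $|\epsilon_j|\le3\pi$.
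Hence $(\mathbb E[\epsilon_j^6])^{1/6}=O(N^{-2/3})$.

The main shot uses the remaining $M=N-O(N^{2/3})$ photons.
It has $\alpha_j^2=M|v_j|/2$ and one squeezed vacuum of variance $1/(2M)$, split with amplitudes ${\rm sign}(v_j)\sqrt{|v_j|}$.
The sum $\sum_jv_jY_j/\alpha_j$ then has variance $1/M^2$.
We combine the shots in post-processing, by the usual device of linearizing around a preliminary estimate:
\be
\Theta_j=\Theta_j'+{\rm Im}\big[e^{-i\Theta_j'/2}(x_j+iy_j)\big]/\alpha_j .
\ee
By Eq.~(\ref{rotation}), $\Theta_j-\theta_j=\epsilon_j+[Y_j\cos(\epsilon_j/2)-X_j\sin(\epsilon_j/2)]/\alpha_j$, so
\be
\Big|\Theta_j-\theta_j-\frac{Y_j}{\alpha_j}\Big|\le\frac{|\epsilon_j|^3}{24}+\frac{|\xi_j\epsilon_j|}{2\alpha_j}+\frac{|Y_j|\epsilon_j^2}{8\alpha_j}.
\ee
The shots are independent, and the right-hand side has root mean square $O(N^{-7/6})$, uniformly in $\bm\theta$.
Therefore $\Delta^2_{\bm v\bm v^T}=[1+O(N^{-1/6})]/N^2$.

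\subsection{Saturation with non-Gaussian probes}

We discretize a continuous profile, as in Refs.~\cite{Imai,GoreckiPRL}.
Let $\psi$ be real, normalized, smooth and compactly supported.
Such functions approximate those in Eq.~(\ref{Adef}) and the profiles used below.
For large $L$, take
\be
\ket\Psi=Z^{-1/2}\sum_{\bm h\in\mathbb Z^d}\psi(\bm h/L)\ket{h_1}\cdots\ket{h_d},\qquad\hat H_j\ket{h_j}=h_j\ket{h_j},
\ee
where $Z=L^d[1+o(1)]$.
In the class all, $\ket{h_j}$ is the eigenstate with $2|h_j|$ photons, and the mean photon number is $2L\langle\lVert\bm k\rVert_1\rangle[1+o(1)]$.
In the class num, $\psi$ is supported in a box $|k_j|\le\ell_j/2$ and all the $\ket{h_j}$ have $2\lceil L\ell_j/2\rceil$ photons.
The photon number is then $L\sum_j\ell_j+O(d)$.

Each MZI is measured with the local POVM $\ket{\Theta_j}\!\bra{\Theta_j}d\Theta_j/(2\pi)$ on the span of these states, where $\ket{\Theta_j}=\sum_he^{-ih\Theta_j}\ket h$ and $|\Theta_j|\le\pi$.
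In the class num it commutes with $\hat N_j$.
Let $\tilde\psi(\bm y)=(2\pi)^{-d/2}\int\psi\,e^{i\bm k\cdot\bm y}d\bm k$.
By Poisson summation, the error $\bm\epsilon=\bm\Theta-\bm\theta$ has density
\be
\frac{L^{2d}}Z\Big|\sum_{\bm l\in\mathbb Z^d}\tilde\psi\big(L(\bm\epsilon+2\pi\bm l)\big)\Big|^2 .
\ee
The range of $\bm\epsilon$ contains the cube $|\epsilon_j|\le\pi-\delta/2$, and it stays at distance at least $\pi-\delta/2$ from the points $2\pi\bm l\ne0$.
Since $\tilde\psi$ decays faster than any power, the terms $\bm l\ne0$ and the tails of the term $\bm l=0$ are negligible.
Uniformly on $\Omega$,
\be
L^2\,\Sigma(\bm\theta)\to\int\bm y\bm y^T|\tilde\psi|^2d\bm y=T[\psi].
\ee
This attains Eq.~(\ref{Adef}) and completes the proof of Eq.~(\ref{all}).

For $W=\bm v\bm v^T$, write $\bm k=s\bm v+\bm z$ with $\bm z\perp\bm v$.
Take $\psi\propto\chi(s)\phi(\bm z)$, with $\chi$ normalized and $\phi$ supported in an arbitrarily small ball around the origin.
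Then $\bm v^TT[\psi]\bm v=\int\chi'^2ds$ does not depend on $\phi$, and $|k_j|$ is arbitrarily close to $|s||v_j|$.
The Airy profile of Eq.~(\ref{airy}) gives the constant $\kappa\lVert\bm v\rVert_1^2$ in the class all.
The profile $\sqrt2\cos\pi s$ on $|s|\le1/2$ gives $\pi^2\lVert\bm v\rVert_1^2$ in the class num.

Products of the same profiles, dilated so that the $j$th MZI receives a fraction $q_j$ of the photons, define MS probes.
Their matrices $N^2\Sigma$ approach $\kappa\,{\rm diag}(q_j^{-2})$ and $\pi^2{\rm diag}(q_j^{-2})$, respectively.
Optimizing the $q_j$ saturates the lower bounds for diagonal $W$, and the MS bounds for every $W$.

\subsection{Single-shot error with empty ports}

Let $v_j=1/d$ and fix $0<\mu<1$.
The symmetric mode $\sum_j\hat a_j/\sqrt d$ is in a coherent state with $\alpha^2=(1-\mu)N$.
The mode $\sum_j\hat b_j/\sqrt d$ is in a squeezed vacuum with $\sinh^2r=\mu N$.
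All other modes are empty.
The optimal probe of Ref.~\cite{PS} has $\mu=1/2$.
Let $\Pi$ be the projector orthogonal to $\bm v$.
We determine the limiting distribution of
\be
s=\frac{\sum_jk_j}{N\sqrt{\mu(1-\mu)}},\qquad\bm z=2\sqrt{d/N}\;\Pi\bm k .
\ee
The contribution of $\bm k^0$ to these variables vanishes as $N\to\infty$, so we may replace $\bm k$ by $\bm h$.

Write the quadratures of the two occupied modes as $(2\alpha+\hat x_1,\hat p_1)$ and $(e^{-r}\hat x_2,e^r\hat p_2)$, where $\hat x_{1,2}$ and $\hat p_{1,2}$ are vacuum quadratures of unit variance.
On the probe, the commuting operators $\sum_j\hat H_j$ and $\hat N_{\rm tot}=\sum_j\hat N_j$ act only on these modes, and
\be
\frac{\sum_j\hat H_j}{N\sqrt{\mu(1-\mu)}}=\hat p_2+O(N^{-1/2}),\qquad
\frac{\hat N_{\rm tot}}N=1-\mu+\mu\hat p_2^2+O(N^{-1/2}).
\ee
The remainders are quadratic polynomials in the vacuum quadratures, with coefficients of the stated order.
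All joint moments therefore converge.
Thus $s$ tends to a standard Gaussian, and $N_{\rm tot}/N-\nu(s)\to0$ in mean square, where $\nu(s)=1-\mu+\mu s^2$.

Next, $2\hat H_j$ is the difference between the photon numbers of the modes $(\hat a_j\mp i\hat b_j)/\sqrt2$.
The total number of photons of each kind is fixed by $s$ and $N_{\rm tot}$.
Given these totals, the photons are distributed independently and uniformly among the MZIs, because only symmetric modes are occupied.
Each photon adds to $\Pi\bm h$ a bounded vector with zero mean and covariance $\Pi/(4d)$.
By the central limit theorem, $(s,\bm z)$ converges in distribution to the density
\be
P(s,\bm z)\propto e^{-s^2/2}\,\nu(s)^{-(d-1)/2}\,e^{-|\bm z|^2/[2\nu(s)]}.
\ee

Let $f(s,\bm z)$ be smooth and compactly supported.
Integration by parts and Cauchy-Schwarz give $\langle\bm v\cdot\nabla f\rangle^2\le4\langle f^2\rangle\,\bm v^TT[\psi]\bm v$, where $\bm v\cdot\nabla=\partial_s/(N\sqrt{\mu(1-\mu)})$.
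We use Eq.~(\ref{kinetic}), let $N\to\infty$, and then let $f$ approach $\partial_s\ln P$ in $L^2(P)$.
The result is
\be
\liminf_{N\to\infty}N^2\Delta^2_{\bm v\bm v^T}\ge\frac{\mathbb E_P[(\partial_s\ln P)^2]}{4\mu(1-\mu)}
=\frac{1+2(d-1)\,\mathbb E[\mu^2s^2/\nu(s)^2]}{4\mu(1-\mu)}.
\ee
Here we used $\partial_s\ln P=-s+(\mu s/\nu)(|\bm z|^2/\nu-d+1)$, and the fact that $|\bm z|^2/\nu$ is a chi-squared variable with $d-1$ degrees of freedom, independent of $s$.
For $\mu=1/2$ the expectation is
\be
\mathbb E\Big[\frac{s^2}{(1+s^2)^2}\Big]=\sqrt{\frac{\pi e}2}\,{\rm erfc}\Big(\frac1{\sqrt2}\Big)-\frac12>0.155,
\ee
which proves Eq.~(\ref{nogo}).
For general $\mu$, the inequality $\nu\le1+s^2$ gives the lower bound $[1+0.31\mu^2(d-1)]/(4\mu)\ge0.27\sqrt{d-1}$.

\subsection{Evaluation of $\C(W)$}

\begin{itemize}

\item {\it Diagonal $W$.}
Since $[F^{-1}]_{jj}\ge1/F_{jj}$, diagonal matrices $F$ are optimal.
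Minimizing $\sum_jW_{jj}/q_j^2$ subject to $\sum_jq_j=1$ gives $q_j\propto W_{jj}^{1/3}$ and Eq.~(\ref{Cdiag}).
For general $W$, the restriction to diagonal $F$ shows that $\G\ge1$.

\item {\it Rank one.}
For any $W$ we have $W\le\Tr(WF^{-1})\,F$.
The diagonal entries of this inequality give $\C(W)\ge(\sum_j\sqrt{W_{jj}})^2$.
H\"older's inequality, $(\sum_jW_{jj}^{1/3})^3\le d(\sum_j\sqrt{W_{jj}})^2$, then gives $\G\le d$.
For $W=\bm v\bm v^T$, the choice $F=\bm v\bm v^T+\varepsilon I$ with $\varepsilon\to0$ attains the lower bound.
Thus $\C=\lVert\bm v\rVert_1^2$, and Eq.~(\ref{gain1}) follows.

\item {\it Constant diagonal.}
Let all diagonal entries of $\sqrt W$ equal $\gamma$, and let $\bm r_j$ be its columns.
Then
\be
\Tr(WF^{-1})=\sum_j\bm r_j^TF^{-1}\bm r_j\ge\sum_j\frac{\gamma^2}{F_{jj}}\ge\frac{\gamma^2d^3}{(\sum_j\sqrt{F_{jj}})^2}.
\ee
The choice $F=\sqrt W+\varepsilon I$ attains this as $\varepsilon\to0$, so $\C(W)=d(\Tr\sqrt W)^2$.
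If $W$ also has a constant diagonal, then $\C(\Wd)=d^2\Tr W$, and Eq.~(\ref{gain2}) follows.
For $d'$ orthonormal vectors with entries $\pm1/\sqrt d$, the matrix $W$ is the projector onto their span and $\C=d\,d'^2$.
Estimating each of them separately with $N/d'$ photons gives a total error $d\,d'^3/N^2$.

\end{itemize}

\end{widetext}

\begin{thebibliography}{99}

\bibitem{Proctor} T. J. Proctor, P. A. Knott, and J. A. Dunningham, Phys. Rev. Lett. {\bf 120}, 080501 (2018).

\bibitem{Ge2018} W. Ge, K. Jacobs, Z. Eldredge, A. V. Gorshkov, and M. Foss-Feig, Phys. Rev. Lett. {\bf 121}, 043604 (2018).

\bibitem{Guo} X. Guo {\it et al.}, Nat. Phys. {\bf 16}, 281 (2020).

\bibitem{Gessner} M. Gessner, A. Smerzi, and L. Pezz\`e, Nat. Commun. {\bf 11}, 3817 (2020).

\bibitem{PS} L. Pezz\`e and A. Smerzi, Distributed quantum multiparameter estimation with optimal local measurements, arXiv:2405.18404.

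\bibitem{Malitesta} M. Malitesta, A. Smerzi, and L. Pezz\`e, Phys. Rev. A {\bf 108}, 032621 (2023).

\bibitem{GeJacobs} W. Ge and K. Jacobs, Heisenberg-limited continuous-variable distributed quantum metrology with arbitrary weights, arXiv:2412.01074.

\bibitem{Yan} Z. Yan {\it et al.}, Scalable network of Mach-Zehnder interferometers with a single entangled resource, arXiv:2509.08230.

\bibitem{Chen} H. Chen, L. Wang, and H. Yuan, Geometric construction of optimal probe states in distributed multiparameter quantum sensing, arXiv:2609.26608.

\bibitem{Conlon} L. O. Conlon, E. Abbasgholinejad, Z.-Y. Wei, J. Bringewatt, and A. V. Gorshkov, Optimal multifunction estimation in quantum sensor networks, arXiv:2612.27374.

\bibitem{Berry} D. W. Berry, M. J. W. Hall, M. Zwierz, and H. M. Wiseman, Phys. Rev. A {\bf 86}, 053813 (2012).

\bibitem{Gorecki2020} W. G\'orecki, R. Demkowicz-Dobrza\'nski, H. M. Wiseman, and D. W. Berry, Phys. Rev. Lett. {\bf 124}, 030501 (2020).

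\bibitem{GoreckiPRL} W. G\'orecki and R. Demkowicz-Dobrza\'nski, Phys. Rev. Lett. {\bf 128}, 040504 (2022); arXiv:2107.10863.

\bibitem{GoreckiPRA} W. G\'orecki and R. Demkowicz-Dobrza\'nski, Multiparameter quantum metrology in the Heisenberg limit regime: many repetition scenario vs. full optimization, arXiv:2203.09541.

\bibitem{Rodriguez} M. A. Rodr\'iguez-Garc\'ia, L. Medina-Dozal, and F. E. Becerra, Full-period optical phase estimation with Heisenberg scaling using displaced squeezed states and Gaussian measurements, arXiv:2607.02960.

\bibitem{Jarzyna} M. Jarzyna and R. Demkowicz-Dobrza\'nski, Phys. Rev. A {\bf 85}, 011801(R) (2012).

\bibitem{Tsang} M. Tsang, Phys. Rev. A {\bf 102}, 062217 (2020).

\bibitem{vanDam} W. van Dam, G. M. D'Ariano, A. Ekert, C. Macchiavello, and M. Mosca, Phys. Rev. Lett. {\bf 98}, 090501 (2007).

\bibitem{Hou} L.-L. Hou, J.-D. Zhang, K.-M. Zheng, and S. Wang, Two-parameter estimation with single squeezed-light interferometer via double homodyne detection, arXiv:2310.08856.

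\bibitem{Rai} A. Rai, D. Triggiani, P. Facchi, and V. Tamma, Heisenberg-scaling sensitivity in the estimation of two parameters in a Mach-Zehnder interferometer, arXiv:2405.17115.

\bibitem{Lang} M. D. Lang and C. M. Caves, Phys. Rev. Lett. {\bf 111}, 173601 (2013).

\bibitem{Personick} S. D. Personick, IEEE Trans. Inf. Theory {\bf 17}, 240 (1971).

\bibitem{Imai} H. Imai and M. Hayashi, New J. Phys. {\bf 11}, 043034 (2009).

\end{thebibliography}

\end{document}
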